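\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\Pp{{\mathbb P}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\FF{{\mathcal F}}
\def\MM{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\UU{{\mathcal U}}
\def\XX{{\mathcal X}}
\def\ZZ{{\mathcal Z}}
\def\eps{{\varepsilon}}
\def\ev{{\mathbf e}}
\def\dd{{\mathbf d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title[Oscillations in networks of bounded degree]{On collective oscillations in noisy neuronal networks of bounded degree}
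\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study infinite networks of noisy excitable cells in which each cell has a fixed finite number of electrical synapses. The graph is any nonamenable Cayley graph, for instance the $3$-regular tree. The cell is the FitzHugh-Nagumo neuron, or a general model with one voltage and several recovery variables. For strong connectivity, we prove that every attracting hyperbolic cycle of an explicit averaged ODE gives an exactly time-periodic, exponentially stable law of the network. When the ODE is Morse-Smale, we determine the long-time behaviour of all solutions in a class containing the independent initial data. Together with a uniqueness theorem for dominant noise, this proves, for large noise and without a mean-field limit, the sequence of regimes that Mischler, Qui\~ninao and Touboul observed numerically for the kinetic FitzHugh-Nagumo equation. The stability statement fails on every infinite amenable Cayley graph. On finite expanders, such as random regular graphs, the oscillation lasts for an exponentially long time.
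\end{abstract}

\maketitle

\textbf{Keywords}: FitzHugh-Nagumo, neuronal network, sparse graph, periodic solution, stability.

\smallskip
\textbf{AMS Subject Classification}: 60K35, 60H10, 82C22, 37L15, 92B20.

\section{Introduction}

This paper is concerned with the emergence of macroscopic rhythms in a large population of noisy neurons, each of which has only a few synapses. A cell is described by $X=(v,x)\in\R\times\R^n$, where $v$ is the membrane potential and $x$ collects the recovery variables. In isolation it follows $\dot X=F(X)$. The basic example is the FitzHugh-Nagumo (FhN) cell
\begin{equation}\label{eq:FhN}
F(v,x)=(\alpha v-v^3-x+I,\ bv-ax),\qquad a,b,\alpha>0,\quad I\in\R .
\end{equation}
A translation brings the cubic $v(v-\lambda)(1-v)$ to this form, with $\alpha=(1-\lambda+\lambda^2)/3$. More generally, we assume throughout that for some $a>0$
\begin{equation}\label{eq:H}
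F(v,x)=\big(-v^3+f(v,x),\ g(v,x)\big),\qquad z\cdot\partial_xg(v,x)\,z\le-a|z|^2\quad\forall\,z\in\R^n,
\end{equation}
where $f$ and $g$ are smooth and their derivatives of every positive order are bounded. In conductance-based models, such as those of Hodgkin-Huxley and Morris-Lecar, each gating variable relaxes at a positive rate when $v$ is frozen. These models satisfy \eqref{eq:H} after a modification outside any prescribed box.

The cells sit at the vertices of a $D$-regular graph. They receive independent noisy currents and interact through electrical synapses of total conductance $J\ge0$:
\begin{equation}\label{eq:net}
dX^i_t=F(X^i_t)\,dt+\Big(\frac JD\sum_{j\sim i}(v^j_t-v^i_t)\,dt+\sigma\,dW^i_t\Big)\ev,\qquad \ev=(1,0).
\end{equation}
On the complete graph, when the number of cells goes to infinity, the law $q_t$ of one cell solves the kinetic equation
\begin{equation}\label{eq:kin}
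\partial_tq=-\operatorname{div}(Fq)+J\,\partial_v\Big(\Big(v-\int v\,q\Big)q\Big)+\frac{\sigma^2}2\,\partial^2_{vv}q .
\end{equation}
(We take the attractive sign for the coupling, as in \cite{QT,LP2}.) For the FhN cell, Mischler, Qui\~ninao and Touboul \cite{MQT} proved that the stationary solution is unique and stable at small connectivity. Their simulations show three regimes as $J$ increases: a single stationary state, then a periodic one, and then stationary states near the rest points of the cell. They asked for a proof of the last two, and conjectured that such behaviour is generic in coupled noisy excitable systems.

To our knowledge, all proofs of stable periodic laws for such neuron models start from the mean-field limit. When $D$ is fixed, the input of a cell obeys no law of large numbers, neighbours stay correlated, and the law of a cell solves no closed PDE. It is then unclear whether infinitely many cells can keep a common phase forever against the noise.

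We prove that they can, on every nonamenable Cayley graph. Three synapses per neuron are therefore enough. The law of the network is exactly periodic and exponentially stable, and this can happen for cells that are at rest in isolation. We also obtain the two other regimes. For a bistable FhN cell, the description is global and locates the onset of oscillations asymptotically.

The proof regards a translation invariant state of the whole network as a single random variable, the state of one cell as a function of all the past noises. Then \eqref{eq:net} becomes an autonomous deterministic equation in a space $L^2(\Omega)$. Nonamenability gives the graph Laplacian a spectral gap on this space, with only the constants in its kernel. This gap replaces the law of large numbers.

\subsection{Historical overview of collective oscillations in noisy networks}
Periodic laws in mean-field diffusions go back to Scheutzow \cite{Sch}. For the kinetic FhN equation, Qui\~ninao and Touboul \cite{QT} studied concentration as $J\to\infty$. The results closest to ours are those of Lu\c con and Poquet \cite{LP1,LP2,LP3}. They constructed locally stable periodic solutions of mean-field equations, including the kinetic FhN equation, when noise and coupling dominate the intrinsic dynamics. We borrow from them this scaling and the Gaussian-averaged vector field that governs it. Faugeras and Veltz \cite{FV} recently proved a centre manifold theorem and a principle of linearised stability, with noise on both variables. Evidence for noise-induced oscillations in other excitable models is given in \cite{TPVE}.

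On sparse graphs, the limit of large networks over bounded time intervals is well understood \cite{ORS,LRW}. Long-time results, such as \cite{HR}, use a gradient structure, which \eqref{eq:net} does not have. Periodic laws of infinite lattice systems were obtained by Maes and Shlosman \cite{MS}, Jahnel and K\"ulske \cite{JKu}, and Jahnel and K\"oppl \cite{JKo}. These constructions rotate the Gibbs states of a model with a continuous symmetry, and the last two have interactions of infinite range. A network of neurons has neither such a symmetry nor known invariant measures.

Several of our tools are classical. The spectral gap of Bernoulli shifts over nonamenable groups is well known \cite{KT,LN}. The reduction of a reaction-diffusion system to an ODE through a large spectral gap is due to Conway, Hoff and Smoller \cite{CHS} and Hale \cite{Ha}. The shift on Wiener space comes from random dynamical systems \cite{Ar}, and the cone argument from the theory of normal hyperbolicity \cite{HPS}.

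\subsection{Organization of the paper}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:evol} contains the spectral gap and the a priori bounds, and Section~\ref{sec:lin} compares two solutions. Sections~\ref{sec:strong} and~\ref{sec:weak} treat strong and weak connectivity. Section~\ref{sec:open} discusses amenable graphs and open problems. Appendix~\ref{app:finite} deals with finite networks, and Appendix~\ref{app:planar} with the averaged FhN system.

\section{Summary of the main results}\label{sec:main}

\subsection{Spaces of laws and distances}
Let $\Gamma$ be an infinite group with identity $o$ and a symmetric generating set $\Sigma$ of cardinality $D$. The neighbours of $i\in\Gamma$ are the points $is$, $s\in\Sigma$. The group acts on $\XX=(\R^{1+n})^\Gamma$ by $(i\omega)^j=\omega^{i^{-1}j}$. We denote by $\PP$ the set of invariant probability measures $\mu$ on $\XX$ with $\int|X^o|^2d\mu<\infty$, and by $\PP(R)$ the subset where this moment is at most $R$. The \emph{mean} of $\mu$ is $\int X^o\,d\mu$. We use the weak topology and the stronger distance
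$$
\dd(\mu,\mu')=\inf\big(\E|X^o-X'^o|^2\big)^{1/2},
$$
where the infimum runs over invariant couplings. Fix also positive weights $(\varpi_j)_{j\in\Gamma}$ with sum $1$, and let $\dd_w\le\dd$ be the Kantorovich distance for the cost $\sum_j\varpi_j|X^j-X'^j|$. It bounds the difference of the means, and it metrizes the weak topology on the compact set $\PP(R)$.

On functions of $\omega$, we define
\begin{equation}\label{eq:L}
Ph(\omega)=\frac1D\sum_{s\in\Sigma}h(s^{-1}\omega),\qquad L=1-P.
\end{equation}
Let $\rho$ be the norm on $\ell^2(\Gamma)$ of the transition operator of the simple random walk. By Kesten's theorem \cite{Ke}, $\rho<1$ exactly when $\Gamma$ is nonamenable. \emph{Unless stated otherwise, we assume $\rho<1$ and fix $\gamma\in(0,1-\rho]$.} Our class of initial laws is
$$
\PP_\gamma=\Big\{\mu\in\PP:\ \int h\,Lh\,d\mu\ge\gamma\Var_\mu(h)\quad\forall\,h\in L^2(\mu)\Big\}.
$$
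The set $\PP_\gamma(R)=\PP_\gamma\cap\PP(R)$ is weakly compact, since it suffices to test bounded continuous $h$. By Lemma~\ref{lem:gap}, $\PP_\gamma$ is preserved by the dynamics. It contains the product laws of $\PP$, and more generally the \emph{factors of i.i.d.}, that is, the laws of equivariant functions of i.i.d.\ variables attached to the vertices. Some restriction of this kind is necessary, because a mixture of two phases of a periodic solution remains such a mixture.

Let $G$ be the expected number of visits of the walk to its starting point, time zero included. On the $D$-regular tree, $\rho=2\sqrt{D-1}/D$ and $G=(D-1)/(D-2)$. The effective variance and the averaged cell are
\begin{equation}\label{eq:Fu}
u=\frac{G\sigma^2}{2J},\qquad F_u(v,x)=\E\,F(v+\sqrt u\,Z,x),\qquad Z\sim\mathcal N(0,1).
\end{equation}
The field $F_u$ again satisfies \eqref{eq:H}, so it has a compact global attractor. For the FhN cell, $F_u$ is \eqref{eq:FhN} with $\alpha$ replaced by $\alpha-3u$.

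\subsection{Main results}
We write $\Phi_t\mu$ for the law at time $t$ of the network \eqref{eq:net} started from $\mu\in\PP$, and we call $t\mapsto\Phi_t\mu$ a solution.

\begin{defin}
Let $\pi=(\pi_t)_{t\in\R}$ be a stationary or periodic solution. We say that $\mu$ \emph{converges to} $\pi$ if there are $\theta\in\R$ and $C,c>0$ such that
$$
\dd(\Phi_t\mu,\pi_{t+\theta})\le Ce^{-ct},\qquad\forall\,t\ge0.
$$
We say that $\pi$ is \emph{stable} if, for every $R$, its orbit has a weak neighbourhood $\UU$ such that all $\mu\in\UU\cap\PP_\gamma(R)$ converge to $\pi$, with $C$ and $c$ independent of $\mu$.
\end{defin}

Given $u_0\ge0$, the small parameter of the strong connectivity regime is
$$
\eps=J^{-1/2}+|u-u_0|.
$$
The case $u_0=0$ covers any fixed noise level and $J$ large. When $u_0>0$, each voltage keeps fluctuations of order one.

\begin{theo}\label{th:local}
Let $\CC$ be a hyperbolic equilibrium or a hyperbolic periodic orbit of $F_{u_0}$. There are $\eps_0,\delta,C>0$ such that the following holds for $\eps\le\eps_0$.
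\begin{itemize}
\item[(i)] The network has a solution $\pi^\CC$, made of factors of i.i.d., whose mean stays within $C\eps$ of $\CC$. It is stationary if $\CC$ is an equilibrium. If $\CC$ has least period $T_0>0$, it is periodic with least period $T_0+O(\eps)$.
\item[(ii)] If $\mu\in\PP_\gamma$ and the mean of $\Phi_t\mu$ is within $\delta$ of $\CC$ for all large $t$, then $\mu$ converges to $\pi^\CC$.
\item[(iii)] The solution $\pi^\CC$ is stable if and only if $\CC$ is attracting.
\item[(iv)] Let $\CC$ be attracting, let $K$ be a compact subset of its basin, and let $R>0$. After decreasing $\eps_0$ in terms of $K$ and $R$, every $\mu\in\PP_\gamma$ with mean in $K$, $\int|v^o|^4d\mu\le R$ and $\Var_\mu(x^o)\le\eps_0^2$ converges to $\pi^\CC$.
\end{itemize}
\end{theo}

\begin{theo}\label{th:global}
Assume that the chain recurrent set of $F_{u_0}$ is a finite union of hyperbolic equilibria and periodic orbits $\CC_1,\dots,\CC_k$, as is the case for a Morse-Smale field. If $\eps$ is small enough, every $\mu\in\PP_\gamma$ converges to one of $\pi^{\CC_1},\dots,\pi^{\CC_k}$. In particular, up to time shifts, $\PP_\gamma$ contains no other stationary or periodic solution.
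\end{theo}

\begin{theo}\label{th:weak}
There is $K_0>0$ such that, if $\sigma^2\ge K_0(1+J)$, the network has exactly one stationary law in $\PP_\gamma$. It is stable, and every $\mu\in\PP_\gamma$ converges to it.
\end{theo}

The thresholds $\eps_0$ and $K_0$ depend on the graph only through $\gamma$. The three regimes of \cite{MQT} follow.

\begin{cor}\label{cor:scenario}
Assume that the cell $F$ has hyperbolic sinks $p_1,\dots,p_l$, and that $F_{u_1}$ has an attracting hyperbolic cycle for some $u_1>0$. There are $0<j_1<j_2<j_3<j_4$ such that, for every large enough $\sigma$:
\begin{itemize}
\item[(i)] for $0\le J\le j_1\sigma^2$, all of $\PP_\gamma$ converges to a single stationary law;
\item[(ii)] for $j_2\sigma^2\le J\le j_3\sigma^2$, there is a stable nonconstant periodic solution;
\item[(iii)] for $J\ge j_4\sigma^2$, there are $l$ distinct stable stationary laws, with means near $p_1,\dots,p_l$.
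\end{itemize}
\end{cor}

In Section~\ref{sec:examples} we check this hypothesis for excitable FhN cells. We also check it near any saddle-node on an invariant circle, in any dimension, under one sign condition. That condition is automatic when the nonlinearities involve only the voltage. For a bistable FhN cell we can say more.

\begin{cor}\label{cor:FhN}
Consider \eqref{eq:FhN} with $I=0$, $a^2<b$ and $\alpha>3b/a$. For $J\ge0$ put $\beta=\alpha-3G\sigma^2/(2J)\in[-\infty,\alpha)$. For every $\eta>0$ and every large enough $\sigma$, the stationary and periodic solutions in $\PP_\gamma$ are exactly the following:
\begin{itemize}
\item[(i)] if $\beta\le a-\eta$, one stable stationary law;
\item[(ii)] if $a+\eta\le\beta\le b/a-\eta$, one stable periodic orbit and one stationary law, which is not stable;
\item[(iii)] if $\beta\ge3b/a+\eta$, three stationary laws, exactly two of which are stable.
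\end{itemize}
In each case, every $\mu\in\PP_\gamma$ converges to one of the listed solutions.
\end{cor}

Thus oscillations set in at $J\sim3G\sigma^2/(2(\alpha-a))$ as $\sigma\to\infty$.

We turn to finite networks. Let $\Gamma$ act on the right on sets $V_N$ of cardinality $N\to\infty$, and join $i$ to $is$ for $s\in\Sigma$. We call $(V_N)$ an \emph{expander approximation} if the simple random walk on $V_N$ has spectral gap at least $\gamma$, and if each $j\neq o$ fixes $o(N)$ points. For example, let $V_N$ be the union of $D\ge3$ independent uniform perfect matchings. With high probability these graphs approximate the $D$-regular tree in this sense, for any $\gamma<1-\rho$ \cite{Fr}. The empirical field of \eqref{eq:net} on $V_N$ is
$$
\nu^N_t=\frac1N\sum_{i\in V_N}\delta_{(X^{ij}_t)_{j\in\Gamma}}\ \in\ \PP_\gamma .
$$

\begin{theo}\label{th:finite}
Fix $J$, $\sigma$, a stable solution $\pi$ and an expander approximation. Take deterministic initial data such that $\nu_0^N\in\PP(R)$ for some $R$ and $\nu^N_0\to\mu$ weakly, where $\mu$ converges to $\pi$. For all $\eta,T>0$ there are $t_0,c>0$ such that, for large $N$, with probability at least $1-e^{-cN}$,
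$$
\sup_{t_0\le t\le e^{cN}}\ \inf_{\theta\in\R}\ \sup_{0\le s\le T}\ \dd_w(\nu^N_{t+s},\pi_{\theta+s})\le\eta .
$$
\end{theo}

\subsection{Other notations and definitions}
Given $\mu\in\PP$, let $(\Omega,\Pp)$ be the product of $(\XX,\mu)$ and the canonical space of independent two-sided Brownian motions $(W^i)_{i\in\Gamma}$. The group acts on both factors, and \eqref{eq:L} defines a symmetric Markov operator $P$ on $\Omega$. Let $\FF_t$ be generated by the first factor and the Brownian increments before time $t$. The time shift $\vartheta_t$ fixes the first factor and replaces each $W^i$ by $W^i_{t+\cdot}-W^i_t$. It preserves $\Pp$ and commutes with $\Gamma$.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
$$
\bar X=\E X,\qquad \tilde X=X-\bar X,\qquad \MM(X)=\E(v^4+|x|^2).
$$
Our phase space is $H=L^2(\Omega,\FF_0;\R^{1+n})$. Its elements that depend only on the Brownian motions form a closed subspace $H^0$, which is the same for all $\mu$. Each $X\in H$ generates the field $X^i(\omega)=X(i^{-1}\omega)$, whose law belongs to $\PP$. The laws generated by $X$ and $X'$ are at $\dd$-distance at most $\|X-X'\|$, and $\mu$ itself is generated by the root coordinate of the first factor. For such fields, \eqref{eq:net} is the single equation
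\begin{equation}\label{eq:root}
dX_t=\big(F(X_t)-J\,Lv_t\,\ev\big)\,dt+\sigma\,\ev\,dW^o_t .
\end{equation}
We set $S_tX_0=X_t\circ\vartheta_{-t}\in H$.

Since $v^2+vv'+v'^2\ge\frac34v^2$, we can fix $\Lambda\ge1+\sup|Df|+\sup|Dg|$ such that
\begin{equation}\label{eq:oneside}
(X-X')\cdot(F(X)-F(X'))\le\Big(\Lambda-\frac34v^2\Big)(v-v')^2-\frac a2|x-x'|^2
\end{equation}
for all points $X,X'$ of $\R^{1+n}$. For random variables, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:EF}
|\E F(X)-\E F(X')|\le C\big(1+\MM(X)+\MM(X')\big)^{1/2}\|X-X'\| .
\end{equation}

\begin{rem}
The kinetic equation \eqref{eq:kin} is \eqref{eq:root} with a single cell and $P=\E$. Theorems~\ref{th:local}--\ref{th:weak} and both corollaries hold for it, with $G=\gamma=1$, with $\dd$ the quadratic Wasserstein distance, and for all initial laws with a second moment. The proofs are the same. In Step~2 of Lemma~\ref{lem:weak}, one keeps the function $\E v_t$ fixed when the noise is varied.
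\end{rem}

\section{Analysis of the evolution equation}\label{sec:evol}

\subsection{Well-posedness and spectral gap}

\begin{lem}\label{lem:wp}
Let $\Gamma$ be amenable or not, and let $\mu\in\PP$. For $X_0\in H$, equation \eqref{eq:root} has a unique adapted solution with $\E\sup_{t\le T}|X_t|^2<\infty$ for all $T$. The maps $S_t$ form a continuous semiflow on $H$ that preserves $H^0$, and
\begin{equation}\label{eq:lip}
\|S_tX-S_tX'\|\le e^{\Lambda t}\|X-X'\| .
\end{equation}
The map $\Phi_t$ is affine, and $(t,\mu)\mapsto\Phi_t\mu$ is weakly continuous on $\R_+\times\PP(R)$. Finally, with $\kappa,c,C>0$ depending only on $F$,
\begin{equation}\label{eq:energy}
\frac d{dt}\E(v^2+\kappa|x|^2)+c\,\MM(X)+2J\,\E[v\,Lv]\le C+\sigma^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $v^{(0)}=0$, and let $X^{(k+1)}$ solve the finite-dimensional equation
$$
dX=\big(F(X)-Jv\,\ev+J\,Pv^{(k)}\,\ev\big)\,dt+\sigma\,\ev\,dW^o
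$$
with initial value $X_0$. By \eqref{eq:oneside} and Gronwall's lemma, the iterates converge to a solution, and
\begin{equation}\label{eq:picard}
\E\sup_{t\le T}|X_t-X^{(k)}_t|^2\le\frac{C_{T,J,\sigma}^{\,k}}{k!}\,(1+\|X_0\|^2),\qquad k\ge1 .
\end{equation}
Since $L\ge0$, \eqref{eq:oneside} also gives \eqref{eq:lip}. This implies uniqueness, and hence the semiflow property. The iterate $X^{(k)}_t$ is a fixed continuous function of $t$ and of the initial data and noises within distance $k$ of $o$. With \eqref{eq:picard}, this gives the statements on $\Phi_t$. Inequality \eqref{eq:energy} follows from It\^o's formula and the bounds
\begin{equation}\label{eq:growth}
|f|\le C(1+|v|+|x|),\qquad 2x\cdot g\le-a|x|^2+C(1+v^2),
\end{equation}
when $\kappa$ is large enough.
\end{proof}

The next lemma is classical, see \cite{KT,LN}. We include the short proof.

\begin{lem}\label{lem:gap}
If $\mu\in\PP_\gamma$, then $\E[h\,Lh]\ge\gamma\|\tilde h\|^2$ for all $h\in L^2(\Omega)$.
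\end{lem}

\begin{proof}
Write the orthogonal decomposition $h=\sum_Ah_A$ over the finite sets $A\subset\Gamma$. Here $h_A$ depends only on the first factor and on $(W^i)_{i\in A}$, and has zero integral with respect to each of these $W^i$. The operator $P$ preserves the functions of the first factor, for which the inequality is assumed. It also preserves their orthogonal complement. So we may suppose that $h_\emptyset=0$. Put $k(i)^2=\sum_{A\ni i}\|h_A\|^2/|A|$, so that $\sum_ik(i)^2=\|h\|^2$. For $s\in\Sigma$,
$$
\E\big[h\;h(s^{-1}\cdot)\big]\le\sum_{A}\|h_{sA}\|\,\|h_A\|=\sum_i\sum_{A\ni i}\frac{\|h_{sA}\|\,\|h_A\|}{|A|}\le\sum_ik(si)\,k(i).
$$
Averaging over $s$ gives $\E[h\,Ph]\le\rho\|h\|^2$.
\end{proof}

The same proof applies to any i.i.d.\ labels, and the inequality passes to equivariant images. Hence $\PP_\gamma$ contains the factors of i.i.d.\ in $\PP$, and $\Phi_t\PP_\gamma\subset\PP_\gamma$.

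\subsection{A priori bounds}
Until the end of Section~\ref{sec:strong}, we assume $\mu\in\PP_\gamma$ and $\eps\le1$. We write $F_*=F_{u_0}$, and $\varphi_t$ for its flow. Constants may depend on $F$, $\gamma$, $u_0$ and on the bounds $R,T$ of a statement. Unless stated otherwise, they do not depend on $J$, $\sigma$ or $\mu$.

Since $\sigma$ may be large, we first subtract the noise. Let $\zeta$ solve $d\zeta=-JL\zeta\,dt+\sigma\,dW^o$ with $\zeta_0=0$. It is a centred Gaussian process. With $L$ now denoting the Laplacian on $\ell^2(\Gamma)$, whose spectrum lies in $[\gamma,2]$,
$$
\Cov(\zeta_s,\zeta_t)=\frac{\sigma^2}{2J}\big\langle\delta_o,L^{-1}\big(e^{-JL|t-s|}-e^{-JL(t+s)}\big)\delta_o\big\rangle .
$$
As $G=\langle\delta_o,L^{-1}\delta_o\rangle$, we get
\begin{equation}\label{eq:zeta}
0\le\Cov(\zeta_s,\zeta_t)\le u\,e^{-J\gamma|t-s|},\qquad 0\le u-\Var\zeta_t\le u\,e^{-2J\gamma t}.
\end{equation}
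For jointly Gaussian $\xi,\xi'$ and $1$-Lipschitz functions $\psi,\chi$, one has $|\Cov(\psi(\xi),\chi(\xi'))|\le|\Cov(\xi,\xi')|$. So, for any deterministic $\psi(s,z)$ that is $1$-Lipschitz in $z$, \eqref{eq:zeta} gives the averaging estimate
\begin{equation}\label{eq:avg}
\Big\|\int_0^t\big(\psi(s,\zeta_s)-\E\psi(s,\sqrt u\,Z)\big)\,ds\Big\|\le C_T\,J^{-1/2},\qquad t\le T.
\end{equation}
Indeed, the mean and the variance of this integral are both $O(1/J)$.

\begin{lem}\label{lem:moments}
There are $C,c>0$ such that every solution satisfies
\begin{gather*}
\MM(X_t)\le Ce^{-ct}\MM(X_0)+C,\qquad \int_0^t\E v_s^6\,ds\le C\big(\MM(X_0)+t\big)\qquad(t\ge0),\\
\MM(X_t)\le Ce^{-ct}\|X_0\|^2+C\qquad(t\ge1).
\end{gather*}
\end{lem}

\begin{proof}
The variable $y=v-\zeta$ solves
\begin{equation}\label{eq:y}
\dot y=-JLy-(y+\zeta)^3+f(y+\zeta,x).
\end{equation}
Let $p\in\{2,4\}$. H\"older's inequality gives $\E[y^{p-1}Ly]\ge0$, since $P$ is a contraction of $L^p$. Young's inequality and \eqref{eq:growth} give
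$$
y^{p-1}\big(-(y+\zeta)^3+f\big)\le-\tfrac14y^{p+2}+C(1+\zeta^6+|x|^2).
$$
For $\kappa$ large, the second bound of \eqref{eq:growth} and \eqref{eq:zeta} then yield
\begin{equation}\label{eq:yp}
\frac d{dt}\E(y^p+\kappa|x|^2)\le-c\,\E(y^{p+2}+|x|^2)+C .
\end{equation}
The computation with $p=4$ is valid after any time at which $\MM(X)$ is finite. Indeed, the same pointwise inequalities, with $\sigma W^o$ in place of $\zeta$, bound $\MM(X_t^{(k)})$ uniformly in $k$ on bounded time intervals.

The case $p=4$ of \eqref{eq:yp} gives the first two estimates. The case $p=2$ provides $s\in(0,1)$ with $\MM(X_s)\le C(1+\|X_0\|^2)$, and the third estimate follows.
\end{proof}

\subsection{The equation for the mean}

\begin{lem}\label{lem:mean}
Let $\MM(X_0)\le R$. For $t\le T$,
\begin{equation}\label{eq:shape}
\|X_t-\bar X_t-\zeta_t\,\ev\|\le C_{R,T}\big(e^{-J\gamma t}+\|\tilde x_0\|+\eps\big).
\end{equation}
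Moreover $t\mapsto\bar X_t$ is $C^1$ with derivative $\E F(X_t)$, and for all $t\ge0$,
\begin{gather}
\|\tilde x_t\|\le e^{-at}\|\tilde x_0\|+C_R\,\eps,\label{eq:xt}\\
|\E F(X_t)-F_*(\bar X_t)|\le C_R\big(e^{-J\gamma t}+e^{-at}\|\tilde x_0\|+\eps\big).\label{eq:mean}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1. The voltage.} We have $v=\bar v+\zeta+\tilde y$. By Lemma~\ref{lem:moments}, $-v^3+f(X)$ is bounded in $L^2([0,T]\times\Omega)$. Duhamel's formula in \eqref{eq:y}, Lemma~\ref{lem:gap} and the Cauchy-Schwarz inequality in time give
$$
\|\tilde y_t\|\le C\big(e^{-J\gamma t}+J^{-1/2}\big),\qquad t\le T.
$$

\emph{Step 2. The recovery variables.} Let $g_u$ be the second component of $F_u$. Let $\xi$ be the deterministic solution of $\dot\xi=g_u(\bar v_t,\xi)$ with $\xi_0=\bar x_0$, and set
$$
k_t=\int_0^t\big(g(\bar v_s+\zeta_s,\xi_s)-g_u(\bar v_s,\xi_s)\big)\,ds .
$$
By \eqref{eq:avg}, $\|k_t\|\le C\eps$. The remainder $z=x-\xi-k$ solves
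$$
\dot z=\big[g(v,x)-g(v,x-z)\big]+\big[g(v,\xi+k)-g(\bar v+\zeta,\xi)\big].
$$
Hence $\frac d{dt}|z|\le-a|z|+C(|k|+|\tilde y|)$. Since $\|\tilde x_t\|\le\|x_t-\xi_t\|$, we get \eqref{eq:xt} on $[0,T]$. With Step~1, this proves \eqref{eq:shape}.

\emph{Step 3. Conclusion.} As $\E Lv=0$, the derivative of $\bar X_t$ is $\E F(X_t)$, which is continuous by \eqref{eq:EF}. By \eqref{eq:zeta},
$$
|\E F(\bar X_t+\zeta_t\ev)-F_*(\bar X_t)|\le C(e^{-J\gamma t}+\eps).
$$
Together with \eqref{eq:EF} and \eqref{eq:shape}, this gives \eqref{eq:mean} for $t\le1$. Finally, $\MM(X_t)$ is bounded uniformly in time. Iteration on unit intervals gives \eqref{eq:xt} for all $t$, and restarting at time $t-1$ gives \eqref{eq:mean} for all $t$.
\end{proof}

For $R_*>0$, let $\ZZ$ be the set of $X_0\in H$ whose solution satisfies, for all $t\ge0$,
\begin{equation}\label{eq:Z}
\MM(X_t)\le R_*,\qquad\|\tilde x_t\|\le R_*\eps,\qquad|\E F(X_t)-F_*(\bar X_t)|\le R_*\eps .
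\end{equation}
This set is positively invariant. It is closed, by Fatou's lemma and \eqref{eq:EF}.

\begin{cor}\label{cor:Z}
One can fix $R_*$, independently of $J$, $\sigma$ and $\mu$, with the following properties. For every $R$ there is $t_R$, depending also on $\eps$, such that $S_{t_R}X\in\ZZ$ whenever $\|X\|^2\le R$. Moreover $S_1p\in\ZZ$ for every deterministic $p$ within distance $1$ of the attractor of $F_*$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:moments}, after a time depending on $R$, $\MM(X_t)$ stays below a constant independent of $R$. We apply \eqref{eq:xt} and \eqref{eq:mean} from that time on, and wait until the exponential terms are smaller than $\eps$. For deterministic data, we use $\tilde x_0=0$ and $e^{-J\gamma}\le C\eps$.
\end{proof}

\section{The linear equation for differences}\label{sec:lin}

So far we know that the mean is an approximate solution of the averaged ODE. To obtain exact periodicity, we show that the error
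$$
\EE_t(X_0)=\bar X_t-\varphi_t(\bar X_0)
$$
also has a small Lipschitz constant.

\begin{prop}\label{prop:lin}
Let $J\gamma\ge2\Lambda+2a$. Let $X_0$ and $X_0'$ both satisfy $\MM\le R$ and $\|\tilde x\|\le R\eps$. Then for $t\le T$, with $C=C_{R,T}$,
\begin{gather}
|\EE_t(X_0)|\le C\eps,\qquad|\EE_t(X_0)-\EE_t(X'_0)|\le C\eps\,\|X_0-X_0'\|,\label{eq:E}\\
\|\tilde X_t-\tilde X_t'\|\le(2e^{-at}+C\eps)\,\|X_0-X_0'\| .\label{eq:fluct}
\end{gather}
\end{prop}

\begin{proof}
The first bound follows from \eqref{eq:mean} and Gronwall's lemma. For the others, we may assume $X_0\ne X_0'$. The normalized difference $(w,z)=(X_t-X_t')/\|X_0-X_0'\|$ solves
\begin{equation}\label{eq:wz}
\dot w=-JLw+A^{vv}w+A^{vx}z,\qquad\dot z=A^{xv}w+A^{xx}z,
\end{equation}
where the coefficients are the blocks of $A_t=\int_0^1DF(sX_t+(1-s)X'_t)\,ds$. We have $A^{vv}\le\Lambda$ and $\|A^{vv}\|\le C$. The three other blocks are bounded, and $A^{xx}\le-a$ as a quadratic form. By \eqref{eq:lip}, $\|w\|+\|z\|+\|\dot z\|\le C$.

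Define $A^*_t$ and $(w^*,z^*)$ in the same way from $F_*$ and the trajectories $\varphi_t(\bar X_0)$, $\varphi_t(\bar X'_0)$, with the same normalization. Then $(w^*,z^*)$ is bounded and solves the linear system with matrix $A^*$ and initial value $(\bar w_0,\bar z_0)$.

\smallskip
\emph{Step 1. The coefficients.} By \eqref{eq:shape} and the first bound in \eqref{eq:E},
$$
\|X_t-\varphi_t(\bar X_0)-\zeta_t\ev\|\le C(e^{-J\gamma t}+\eps).
$$
The same holds for $X'$, with the same $\zeta$. Since $D^2F$ has linear growth, \eqref{eq:zeta} gives
\begin{equation}\label{eq:A1}
|\E A_t-A_t^*|\le C(e^{-J\gamma t}+\eps).
\end{equation}
Let $B$ be one of the three bounded blocks. It is a Lipschitz function of $(X_t,X_t')$. So \eqref{eq:avg} gives, for every bounded deterministic $\psi$,
\begin{equation}\label{eq:A2}
\Big\|\int_0^t(B_s-B_s^*)\,\psi_s\,ds\Big\|\le C\eps\,\sup|\psi| .
\end{equation}

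\emph{Step 2. Fluctuations of the voltage.} We split $A^{vv}w=A^{vv}\tilde w+A^{vv}\bar w$. We use the upper bound on $A^{vv}$ in the first term and its $L^2$ bound in the second. Lemma~\ref{lem:gap} gives
$$
\frac12\frac d{dt}\|\tilde w\|^2\le-(J\gamma-\Lambda)\|\tilde w\|^2+C\|\tilde w\|,
$$
and therefore
\begin{equation}\label{eq:wt}
\|\tilde w_t\|\le e^{-J\gamma t/2}+C/J .
\end{equation}

\emph{Step 3. The means.} Taking expectations in \eqref{eq:wz},
$$
\dot{\bar w}=A^{*vv}\bar w+A^{*vx}\bar z+(\E A^{vv}-A^{*vv})\bar w+\E[A^{vv}\tilde w]+\E[(A^{vx}-A^{*vx})z].
$$
The third and fourth terms are $O(\eps)$ in $L^1(0,T)$, by \eqref{eq:A1} and \eqref{eq:wt}. For the last one, put $b_t=\int_0^t(A^{vx}-A^{*vx})\,ds$. By \eqref{eq:A2},
$$
\int_0^t\E[(A^{vx}-A^{*vx})z]\,ds=\E[b_tz_t]-\int_0^t\E[b_s\dot z_s]\,ds=O(\eps).
$$
The equation for $\bar z$ is treated identically. So $(\bar w,\bar z)$ solves the same integral equation as $(w^*,z^*)$, up to a uniform error $O(\eps)$. Gronwall's lemma gives $|\bar w-w^*|+|\bar z-z^*|\le C\eps$, which completes the proof of \eqref{eq:E}.

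\smallskip
\emph{Step 4. Fluctuations of the recovery variables.} Put
$$
k_t=\int_0^t\big[(A^{xv}-A^{*xv})w^*+(A^{xx}-A^{*xx})z^*\big]\,ds .
$$
Then $\|k_t\|\le C\eps$ by \eqref{eq:A2}. The remainder $\hat z=z-z^*-k$ starts from $\tilde z_0$ and solves
$$
\dot{\hat z}=A^{xx}\hat z+A^{xx}k+A^{xv}(w-w^*).
$$
Steps 2 and 3 give $\int_0^T\|w-w^*\|\,dt\le C\eps$. Hence $\|\tilde z_t\|\le\|z_t-z_t^*\|\le e^{-at}+C\eps$. With \eqref{eq:wt}, this is \eqref{eq:fluct}.
\end{proof}

\section{Periodic and stationary laws in the strong connectivity regime}\label{sec:strong}

The trajectories of $S_t$ are in general not Lipschitz in time. For this reason we avoid Poincar\'e maps, and only compare solutions over equal lengths of time.

\subsection{The phase determines the state}
Let $\CC$ be a hyperbolic cycle $t\mapsto p(t)$ of least period $T_0$. Floquet theory provides a real $n\times n$ matrix $Q$ with no eigenvalue on the imaginary axis, and a $2T_0$-periodic matrix $B(t)$ whose range is $T_0$-periodic. Together, $\dot p(t)$ and the columns of $B(t)e^{tQ}$ form a fundamental system of the variational equation. The map $(\theta,r)\mapsto p(\theta)+B(\theta)r$, with $\theta\in\R$ and $r$ small, covers a tubular neighbourhood of $\CC$. On this neighbourhood, $\theta$ is a smooth function with values in $\R/T_0\Z$. We lift continuous paths to these coordinates, in which $F_*$ reads
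\begin{equation}\label{eq:floq}
\dot\theta=1+O(|r|^2),\qquad\dot r=Qr+O(|r|^2).
\end{equation}
If $\CC$ is an equilibrium, $r$ is the displacement from $\CC$, $Q=DF_*(\CC)$, and all terms involving $\theta$ below are omitted.

We split $r=(r^-,r^+)$ along the stable and unstable spaces of $Q$. We use scalar products for which $\pm\,r^\pm\cdot Qr^\pm\ge c|r^\pm|^2$. For $X\in H$, we denote by $\theta(X)$ and $r(X)$ the coordinates of $\bar X$. Along a trajectory in $\ZZ$, they satisfy \eqref{eq:floq} up to an error $O(\eps)$. Let
$$
\ZZ_\delta=\big\{X\in\ZZ:\ \dist(\E S_tX,\CC)\le\delta\quad\forall\,t\ge0\big\}.
$$

\begin{lem}\label{lem:key}
If $\delta$ and $\eps$ are small enough, then for all $X,X'\in\ZZ_\delta$ and $t,t'\ge0$,
\begin{equation}\label{eq:key}
\|S_tX-S_{t'}X'\|\le C\dist_{\R/T_0\Z}\big(\theta(S_tX),\theta(S_{t'}X')\big)+Ce^{-c\min(t,t')} .
\end{equation}
\end{lem}

\begin{proof}
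\emph{Step 1. One time step.} Fix $\tau>0$ and any lifts of the two trajectories. Let $\Delta_k$ denote the difference of a quantity between $S_{k\tau}X$ and $S_{k\tau}X'$. Put
$$
s_k=\max\big(|\Delta_kr^-|,\|\Delta_k\tilde X\|\big),\qquad d_k=\max\big(|\Delta_k\theta|,\,s_k,\,|\Delta_kr^+|\big).
$$
We have $\|\Delta_kX\|\le C_1d_k$, with $C_1$ independent of $\tau$.

Within distance $\delta$ of $\CC$, the map $\varphi_\tau$ differs from $(\theta,r)\mapsto(\theta+\tau,e^{\tau Q}r)$ by a map with Lipschitz constant $C_\tau\delta$. The error $\EE_\tau$, read in the coordinates $(\theta,r)$, differs between the two trajectories by at most $C_\tau\eps\,d_k$. For small $d_k$, this follows from the two bounds in \eqref{eq:E} and the smoothness of the chart. For $d_k$ bounded below, the first bound suffices. Finally, \eqref{eq:fluct} gives $\|\Delta_{k+1}\tilde X\|\le C_1(2e^{-a\tau}+C_\tau\eps)\,d_k$.

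We choose $\tau$ large, and then $\delta$ and $\eps$ small, so that for all $k\ge0$
\begin{equation}\label{eq:cone}
|\Delta_{k+1}\theta-\Delta_k\theta|\le\frac{d_k}{10},\qquad s_{k+1}\le\frac{d_k}{10},\qquad|\Delta_kr^+|\le\frac{d_k+d_{k+1}}{10}.
\end{equation}

\emph{Step 2. The unstable part never dominates.} Suppose that $d_k=|\Delta_kr^+|>0$. The third inequality gives $d_{k+1}\ge9d_k$, and the first two force $d_{k+1}=|\Delta_{k+1}r^+|$. By induction, $\Delta_jr^+$ is unbounded, which is impossible in $\ZZ_\delta$. So $d_k=\max(|\Delta_k\theta|,s_k)$ for all $k$.

\emph{Step 3. Conclusion.} If $d_k=|\Delta_k\theta|$, then \eqref{eq:cone} gives $|\Delta_{k+1}\theta|\ge s_{k+1}$, that is, $d_{k+1}=|\Delta_{k+1}\theta|$. Consequently, if $d_k>|\Delta_k\theta|$, then $d_j=s_j$ for all $j\le k$, and so $d_k\le10^{-k}s_0$. Since $s_0\le C$, in all cases
$$
d_k\le|\Delta_k\theta|+C\,10^{-k}.
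$$
We apply this with $k=\lfloor\min(t,t')/\tau\rfloor$ to the points $S_{t-k\tau}X$ and $S_{t'-k\tau}X'$. We choose the lifts so that $|\Delta_k\theta|$ is the distance in $\R/T_0\Z$. This gives \eqref{eq:key}.
\end{proof}

We fix such a $\delta$, small enough that $\frac12\le\dot\theta\le2$ along trajectories in $\ZZ_\delta$ when $\eps$ is small.

\begin{lem}\label{lem:nonempty}
For small $\eps$, the set $\ZZ_\delta\cap H^0$ is not empty.
\end{lem}

\begin{proof}
Take $\delta'$ small compared with $\delta$, and $\eps$ small compared with $\delta'$. Consider a trajectory of $\ZZ$ in the region $|r^-|\le\delta'$, $|r^+|\le3\delta'$. By \eqref{eq:floq}, $|r^-|$ has negative derivative when $|r^-|=\delta'$, and $|r^+|$ has positive derivative when $|r^+|\ge\delta'$.

For $\xi$ in the closed ball of radius $2\delta'$ of the unstable space, let $p_\xi$ be the point with coordinates $\theta=0$, $r=(0,\xi)$. Put $X^\xi=S_1(\varphi_{-1}(p_\xi))$. By Corollary~\ref{cor:Z} and \eqref{eq:E}, $X^\xi$ belongs to $\ZZ\cap H^0$ and has mean $p_\xi+O(\eps)$. Let $t(\xi)\in[0,\infty]$ be the first time at which $|r^+(S_tX^\xi)|\ge\delta'$. Up to that time, $|r^-|<\delta'$. By transversality, the set where $t(\xi)$ is finite is relatively open, and $t$ is continuous on it. On the boundary sphere, $t(\xi)=0$.

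If $t(\xi)$ were always finite, $\xi\mapsto r^+(S_{t(\xi)}X^\xi)$ would be a continuous map of the ball without zeros, and within $O(\eps)$ of the identity on the sphere. Brouwer's theorem excludes this. So $t(\xi)=\infty$ for some $\xi$, and then $X^\xi\in\ZZ_\delta$. If the unstable space is trivial, $t(0)=\infty$ directly.
\end{proof}

\subsection{Existence and exponential stability}

\begin{proof}[Proof of Theorem~\ref{th:local}]
\emph{Step 1. Equilibria.} By \eqref{eq:key}, all trajectories in $\ZZ_\delta$ converge exponentially fast to one and the same point. This point is fixed by $S_t$, and it lies in $H^0$ by Lemma~\ref{lem:nonempty}. We let $\pi^\CC$ be the law that it generates.

\smallskip
\emph{Step 2. Cycles.} Let $X\in\ZZ_\delta$ and $\theta\in\R/T_0\Z$. The trajectory of $X$ has phase $\theta$ along a sequence of times tending to infinity. By \eqref{eq:key}, the corresponding points converge to some $\Pi(\theta)\in\ZZ_\delta$, which does not depend on $X$. In particular $\Pi(\theta)\in H^0$. The same inequality shows that $\Pi$ is Lipschitz and that, with $\theta_t=\theta(S_tX)$,
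$$
\|S_tX-\Pi(\theta_t)\|\le Ce^{-ct}.
$$
The phase velocity is $\dot\theta_t=\Theta(S_tX)$, where $\Theta(X)=\nabla\theta(\bar X)\cdot\E F(X)$. On $\ZZ_\delta$, the function $\Theta$ takes values in $[\frac12,2]$, and it is Lipschitz by \eqref{eq:EF}. Define
$$
\ell(\theta)=\int_0^\theta\frac{d\theta'}{\Theta(\Pi(\theta'))},\qquad T_\pi=\ell(T_0),\qquad Y_t=\Pi(\ell^{-1}(t)).
$$
The curve $Y$ is Lipschitz and $T_\pi$-periodic. Since $\frac d{dt}\ell(\theta_t)=1+O(e^{-ct})$, there is $t_*$ with $\ell(\theta_t)=t+t_*+O(e^{-ct})$. Thus
\begin{equation}\label{eq:conv}
\|S_tX-Y_{t+t_*}\|\le Ce^{-ct},\qquad\text{uniformly in }X\in\ZZ_\delta .
\end{equation}
Letting $k\to\infty$ in $S_sS_{kT_\pi-t_*}X$, we find $S_sY_0=Y_s$. So the laws $\pi^\CC_t$ generated by $Y_t$ form a periodic solution. Its least period is $T_\pi$, because the phase of its mean increases strictly and gains $T_0$ in time $T_\pi$.

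\smallskip
\emph{Step 3. Proof of (i) and (ii).} In both cases $\pi^\CC$ is constructed in $H^0$. So it consists of factors of i.i.d.\ and does not depend on $\mu$. Along it, $r$ is a bounded solution on $\R$ of $\dot r=Qr+O(|r|^2+\eps)$. Hyperbolicity gives $\sup|r|\le C(\sup|r|^2+\eps)$, hence $\sup|r|\le C\eps$ if $\delta$ was chosen small. Then $\dot\theta=1+O(\eps)$ and $T_\pi=T_0+O(\eps)$. This proves (i). Under the assumption of (ii), the trajectory enters $\ZZ_\delta$ by Corollary~\ref{cor:Z}, and Steps 1 and 2 apply.

\smallskip
\emph{Step 4. Attracting case.} Here $r=r^-$, and a trajectory of $\ZZ$ cannot leave the region $|r|\le\delta'$. Let $R$ be so large that the orbit of $\pi^\CC$ lies in $\PP(R)$. By Lemma~\ref{lem:wp}, the mean of $\Phi_{t_R}\mu$ is a weakly continuous function of $\mu\in\PP_\gamma(R)$. So it satisfies $|r|<\delta'$ for all $\mu$ in a weak neighbourhood of the orbit. For such $\mu$, the trajectory is in $\ZZ_\delta$ at time $t_R$. The convergence in Steps 1 and 2 is uniform on $\ZZ_\delta$, so $\pi^\CC$ is stable.

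For (iv), choose $t_1\ge1$ such that $|r|<\delta'/2$ on $\varphi_{t_1}(K)$. By \eqref{eq:mean} and Gronwall's lemma, the mean satisfies $|r|<\delta'$ at time $t_1$. After that time, it solves $\dot X=F_*(X)$ up to $C\eps_0$, so it stays in this region. We conclude by (ii).

\smallskip
\emph{Step 5. Non-attracting case.} In the proof of Lemma~\ref{lem:nonempty}, the set $\{t(\xi)=\infty\}$ is then a nonempty closed proper subset of the ball. Its points converge to $\pi^\CC$, along which $|r|\le C\eps$. If $\pi^\CC$ were stable, this set would also be relatively open: stability controls nearby trajectories for large times, and \eqref{eq:lip} controls them for bounded times. This contradicts the connectedness of the ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Take $\delta$ as in Theorem~\ref{th:local}(ii) for all the $\CC_j$, and so small that their closed $\delta$-neighbourhoods are disjoint. By Corollary~\ref{cor:Z}, we may start in $\ZZ$. The mean then stays in a fixed ball, and $|\bar X_{t+s}-\varphi_s(\bar X_t)|\le C\eps$ for $t\ge0$ and $s\le2$. So every limit point of $\bar X_t$ as $t\to\infty$ is joined to itself by a $C\eps$-chain in that ball, with time steps in $[1,2]$. By compactness, as $\eps\to0$, such points accumulate only on the chain recurrent set; see \cite{Hu} for the equivalence of the usual definitions of this set. For small $\eps$, the continuous path $\bar X_t$ therefore ends up within $\delta$ of a single $\CC_j$, and Theorem~\ref{th:local}(ii) applies.
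\end{proof}

\section{The weak connectivity regime and the sequence of transitions}\label{sec:weak}

\subsection{Uniqueness of the stationary law}
By \eqref{eq:oneside}, the dynamics contracts wherever $|v|$ is large. We show that strong noise keeps $|v|$ large most of the time.

\begin{lem}\label{lem:weak}
If $K_0$ is large enough and $\sigma^2\ge K_0(1+J)$, there are $C',c>0$, depending on $J$ and $\sigma$, such that $\|S_tX-S_t0\|\le C'e^{-ct}\|X\|$ for all $\mu\in\PP_\gamma$ and $X\in H$.
\end{lem}

\begin{proof}
Let $v$ be the voltage of the solution started from $0$, and let $Y=(w,z)$ be the difference of the two solutions. It solves \eqref{eq:wz}. Put $M=\Lambda+a/2$. The constants $C$ below depend only on $F$ and $\gamma$.

\smallskip
\emph{Step 1. The case $J\gamma\ge2M$.} Let $p_t$ be the probability of the event $E_t=\{\frac34v_t^2\le M\}$. We have $\E[\mathbf 1_{E_t}w^2]\le2p_t\|w\|^2+2\|\tilde w\|^2$. So \eqref{eq:oneside} and Lemma~\ref{lem:gap} give
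\begin{equation}\label{eq:contr}
\frac12\frac d{dt}\|Y\|^2\le-\frac a2\|Y\|^2+M\,\E[\mathbf 1_{E_t}w^2]-J\gamma\|\tilde w\|^2\le\Big(2Mp_t-\frac a2\Big)\|Y\|^2 .
\end{equation}
Write $\langle h\rangle=\limsup_{t\to\infty}t^{-1}\int_0^t\E h_s\,ds$. By \eqref{eq:energy}, $\langle v^4+|x|^2\rangle+J\langle v\,Lv\rangle\le C\sigma^2$. Let $\psi$ be a smooth convex function with $\psi'$ and $\psi''$ bounded, and $\psi''(v)\ge1$ when $\frac34v^2\le M$. We apply It\^o's formula to $\psi(v_t)$, whose expectation is bounded in time. With the Cauchy-Schwarz inequality for the form $\E[h\,Lh]$, we obtain
$$
\frac{\sigma^2}2\langle p\rangle\le C\langle1+|v|^3+|x|\rangle+CJ\langle v\,Lv\rangle^{1/2}\le C\big(\sigma^{3/2}+J^{1/2}\sigma\big).
$$
Hence $\langle p\rangle\le CK_0^{-1/4}<a/(4M)$ for $K_0$ large, and \eqref{eq:contr} gives the result.

\smallskip
\emph{Step 2. The case $J\gamma<2M$: anticoncentration.} We claim that for all small $h$ and all $s\ge0$,
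\begin{equation}\label{eq:anti}
\Pp\Big(\int_s^{s+h}v_t^2\,dt\le10\ \Big|\ \FF_s\Big)\le\frac C{h\sigma}.
\end{equation}
On $[s,s+h]$, write $W^o_t-W^o_s$ as a Brownian bridge plus $(t-s)\xi$, where $\xi\sim\mathcal N(0,1/h)$ is independent of the bridge. We condition on $\FF_s$, on the bridge and on the other Brownian motions. Take two values $\xi>\xi'$ for which the event in \eqref{eq:anti} holds, and put $\lambda=\sigma(\xi-\xi')$.

Let $(\hat w^i,\hat z^i)$ be the difference of the two corresponding solutions of \eqref{eq:net}. It vanishes at time $s$, and it is driven by the source $\lambda$ at the site $o$. By \eqref{eq:oneside} and induction on the iterates of Lemma~\ref{lem:wp}, started at time $s$,
$$
\sup_i\big(|\hat w^i_t|+|\hat z_t^i|\big)\le C\lambda(t-s).
$$
For small $h$, it follows that $\frac d{dt}\hat w^o\ge(\hat A^{vv}-J)\hat w^o+\lambda/2$, where $\hat A$ is the matrix in \eqref{eq:wz} for these two solutions. Since both satisfy the event, $\int_s^{s+h}|\hat A^{vv}|\,dt\le C$. So $\hat w^o_t\ge\lambda(t-s)/C$. On the other hand $\int_s^{s+h}(\hat w^o)^2dt\le40$, and thus $\lambda\le Ch^{-3/2}$. Up to a null set, the event therefore confines $\xi$ to an interval of length $Ch^{-3/2}/\sigma$. The density of $\xi$ is at most $\sqrt h$, which proves \eqref{eq:anti}.

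\smallskip
\emph{Step 3. The case $J\gamma<2M$: contraction.} Let $U(s,t)=\exp\int_s^t(\Lambda-\frac34v^2)$. If $\Lambda h\le1$ and $h\sigma$ is large, \eqref{eq:anti} gives
$$
\E[U(s,s+h)^2\,|\,\FF_s]\le e^2\big(e^{-15}+C/(h\sigma)\big)\le e^{-2}.
$$
By iteration, $\E[U(s,t)^2\,|\,\FF_s]\le Ce^{-2(t-s)/h}$. Now $A^{vv}\le\Lambda-\frac34v^2$, and $Pw_s$ and $z_s$ are $\FF_s$-measurable. Duhamel's formula in \eqref{eq:wz} yields
\begin{align*}
\|w_t\|&\le Ce^{-t/h}\|w_0\|+C\int_0^te^{-(t-s)/h}\big(\|w_s\|+\|z_s\|\big)\,ds,\\
\|z_t\|&\le e^{-at}\|z_0\|+C\int_0^te^{-a(t-s)}\|w_s\|\,ds .
\end{align*}
Let $w^\sharp$ and $z^\sharp$ be the suprema of $e^{at/2}\|w_t\|$ and $e^{at/2}\|z_t\|$ on $[0,T]$. For $h\le1/a$,
$$
w^\sharp\le C\|w_0\|+Ch\,(w^\sharp+z^\sharp),\qquad z^\sharp\le\|z_0\|+Cw^\sharp .
$$
We choose $h$ small, and then $K_0$ large. This gives $w^\sharp+z^\sharp\le C\|X\|$ for all $T$.
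\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
The trajectory $S_t0$ is bounded by \eqref{eq:energy}. Lemma~\ref{lem:weak} with $X=S_s0$ shows that it converges exponentially fast to a fixed point in $H^0$. By the same lemma, every trajectory converges to this point, uniformly on bounded sets.
\end{proof}

\subsection{The three regimes}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:scenario}]
Part (i) is Theorem~\ref{th:weak}. For (ii), we take for $[j_2,j_3]$ a small interval around $G/(2u_1)$, and apply Theorem~\ref{th:local} with $u_0=u_1$. For (iii), we take $j_4$ large and apply it with $u_0=0$. In both cases $J\to\infty$ as $\sigma\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FhN}]
Let $\sigma^2\ge2K_0$. If $J\le\sigma^2/(2K_0)$, Theorem~\ref{th:weak} applies, and for $K_0$ large this range lies in case (i). Otherwise $u\in[0,GK_0]$, and $J$ is large with $\sigma$. The values of $u$ under consideration then form a compact set. At each of its points, Lemma~\ref{lem:planar} allows us to apply Theorems~\ref{th:local} and~\ref{th:global}. A finite covering concludes the proof.
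\end{proof}

Here are two classes of excitable cells to which Corollary~\ref{cor:scenario} applies.

\smallskip
\emph{Excitable FhN cells.} In \eqref{eq:FhN}, take $b=\alpha a$ and $1<I\,(3/\alpha)^{3/2}<\sqrt2$. The voltage at the unique equilibrium of $F_u$ solves $v^3+3uv=I$. For $u=0$ we get $3v^2>\alpha$, so the cell has a sink on an outer branch of the cubic. For $u=\alpha/6$ we get $3v^2<\alpha-3u$, so the equilibrium lies strictly between the two folds. For small $a$, the field $F_{\alpha/6}$ then has an attracting hyperbolic relaxation cycle \cite[Theorem 2.1]{KS}.

\smallskip
\emph{Class I excitability.} Suppose that $F$ has a saddle-node on an invariant circle at $p$. This means that $DF(p)$ has a simple zero eigenvalue, with right and left eigenvectors $q$ and $q^*$, and that its other eigenvalues have negative real parts. Moreover $c_2=q^*\cdot D^2F(p)(q,q)\ne0$, and the orbit leaving $p$ returns to $p$ outside the strong stable manifold. Assume that
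\begin{equation}\label{eq:sign}
c_2\;q^*\cdot\partial^2_{vv}F(p)>0 .
\end{equation}
Since $F_u=F+\frac u2\partial^2_{vv}F+O(u^2)$, the equilibrium disappears for small $u>0$. By Shilnikov's theorem \cite[Section 12.1]{SSTC}, an attracting hyperbolic cycle is then born from the loop. Fix such a value $u_1$. The cycle persists for $F_{u_1}+I\ev$ when $|I|$ is small. As $\partial_xg$ is invertible, both $q\cdot\ev$ and $q^*\cdot\ev$ are nonzero. So, for small $I$ of the appropriate sign, the cell $F+I\ev$ is excitable: the saddle-node has split into a sink and a saddle. Corollary~\ref{cor:scenario} applies to this cell.

If $F(v,x)$ is the sum of a function of $v$ and a linear function of $x$, then $c_2=(q\cdot\ev)^2\,q^*\cdot\partial^2_{vv}F(p)$. In that case \eqref{eq:sign} always holds.

\section{Open problems beyond nonamenable graphs}\label{sec:open}

The stability in Theorem~\ref{th:local} characterizes nonamenable groups.

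\begin{prop}
Let $\Gamma$ be infinite and amenable, and let $J$ and $\sigma$ be arbitrary. Let $\pi$ be a nonconstant periodic solution made of factors of i.i.d. Then the orbit of $\pi$ does not attract uniformly, even for $\dd_w$, the factors of i.i.d.\ in any $\dd$-neighbourhood of $\pi_0$.
\end{prop}

\begin{proof}
Let $(X^i_t)$ be the network started from $\pi_0$. Take $s>0$ small with $\pi_s\neq\pi_0$. Let $(A_k)$ be a left F\o lner sequence, and let $(Z^j)$ be further independent standard Gaussian variables. At the site $i$, put $X_0^i$ if $\sum_{j\in iA_k}Z^j>0$, and $X^i_s$ otherwise. The resulting law $\mu_k$ is a factor of i.i.d., and $\dd(\mu_k,\pi_0)\le\|X_s^o-X_0^o\|$ is as small as we like.

Two neighbours make the same choice with probability tending to $1$. So $\mu_k\to m=\frac12(\pi_0+\pi_s)$ weakly. By Lemma~\ref{lem:wp}, $\Phi_t\mu_k\to m$ whenever $t$ is a multiple of the period. Factors of i.i.d.\ are ergodic and $m$ is not, so $m$ is at positive distance from the compact orbit.
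\end{proof}

This does not exclude periodic laws on $\Z^d$ with a weaker form of stability. We expect them for $d\ge3$, where $G$ is finite. Sparse Erd\H os-R\'enyi graphs also escape our method, since their long paths destroy the spectral gap. On the graphs treated here, the thresholds are not explicit, and the full sequence of regimes is proved only for large $\sigma$. Finally, we confirm the genericity conjecture of \cite{MQT} only for the open class of cells in Corollary~\ref{cor:scenario}. For class I cells that violate \eqref{eq:sign}, it remains to decide whether noise creates oscillations at moderate connectivity.

\appendix

\section{Finite networks}\label{app:finite}

Here $J$ and $\sigma$ are fixed, and constants may depend on them. We write $|X|_N^2=N^{-1}\sum_i|X^i|^2$. Estimates \eqref{eq:energy} and \eqref{eq:picard} hold on $V_N$ with the same proofs, when $\E$ includes the average over the sites.

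\begin{lem}\label{lem:finite}
For all $R,T,\eta>0$ there is $c>0$ such that, for large $N$ and every deterministic initial configuration with $|X_0|_N^2\le R$, with probability at least $1-e^{-cN}$,
$$
\Xi:=\sup_{t\le T}\dd_w(\nu^N_t,\Phi_t\nu^N_0)\le\eta .
$$
For each $t\le T$, the same probability bound holds for the event $|X_t|_N\le\E|X_t|_N+\eta$.
\end{lem}

\begin{proof}
Shift the Brownian motions by a Cameron-Martin path of norm $\lambda$. By \eqref{eq:oneside}, the solution moves by at most $C\lambda N^{-1/2}$ in the norm $\sup_{t\le T}|\cdot|_N$. So $\Xi$ and $|X_t|_N$ are $CN^{-1/2}$-Lipschitz functions of the noise. By Gaussian concentration, it suffices to prove that $\Xi\to0$ in probability along any sequence of initial configurations. By compactness, we may assume that $\nu_0^N$ has a weak limit $\mu'$.

Let $\psi$ be a bounded Lipschitz function of finitely many coordinates. By \eqref{eq:picard}, we can replace the solutions by their $k$-th iterates in $\nu^N_t(\psi)$ and $\Phi_t\nu_0^N(\psi)$. The error tends to zero in mean as $k\to\infty$, uniformly in $N$. The first quantity is then an average of bounded variables with a fixed range of dependence, so its variance is $O(1/N)$. Its expectation differs from the second quantity by $o(1)$, because all but $o(N)$ balls of a given radius in $V_N$ are copies of the ball of $\Gamma$. With the bound on second moments, this gives $\dd_w(\nu^N_t,\Phi_t\mu')\to0$ in probability for each $t$.

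By \eqref{eq:energy}, the drift is bounded in $L^{4/3}$ with respect to time, sites and noise. Therefore
$$
\E\sup_{s,t\le T,\ |t-s|\le h}\dd_w(\nu_t^N,\nu^N_s)\le Ch^{1/4},
$$
and the convergence is uniform on $[0,T]$. Finally, $\Phi_t\nu_0^N\to\Phi_t\mu'$ uniformly on $[0,T]$, by Lemma~\ref{lem:wp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
By \eqref{eq:energy}, we may enlarge $R$ and find $t_1$ such that $|X_0|_N^2\le R$ implies $\E|X_t|_N\le\sqrt R-1$ for all $t\ge t_1$. We decrease $\eta\le1$ so that the set $\UU$ of laws in $\PP_\gamma(R)$ within $\dd_w$-distance $\eta$ of the orbit converges uniformly to $\pi$. Choose $t_0\ge\max(t_1,T)$ such that every $\mu'\in\UU\cup\{\mu\}$ has a phase $\theta$ with
$$
\dd_w(\Phi_t\mu',\pi_{t+\theta})\le\eta/3,\qquad\forall\,t\ge t_0 .
$$
Start from the given initial data, or from any configuration with $\nu^N_0\in\UU$. We apply Lemma~\ref{lem:finite} on $[0,3t_0]$ with precision $\eta/3$. For the given data, we also use the weak continuity of $\Phi$. For large $N$, with probability at least $1-2e^{-cN}$, we have $|X_{t_0}|_N^2\le R$ and
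$$
\dd_w(\nu^N_t,\pi_{t+\theta})\le\eta\qquad\text{for } t_0\le t\le3t_0 .
$$
In particular $\nu^N_{t_0}\in\UU$. We repeat the argument at the times $kt_0$ by the Markov property, and take a union bound over $k\le e^{cN/2}$. Every interval $[t,t+T]$ with $t\ge t_0$ lies in some $[(k+1)t_0,(k+3)t_0]$. The theorem follows with a smaller $c$.
\end{proof}

\section{The averaged FitzHugh-Nagumo system}\label{app:planar}

The following facts are classical. The argument for (ii) is that of Levinson and Smith \cite{LS}.

\begin{lem}\label{lem:planar}
Let $a^2<b$. The chain recurrent set of $\dot v=\beta v-v^3-x$, $\dot x=bv-ax$ consists of
\begin{itemize}
\item[(i)] one sink, if $\beta<a$;
\item[(ii)] one source and one attracting cycle, if $a<\beta<b/a$;
\item[(iii)] one saddle and two sinks, if $\beta>3b/a$.
\end{itemize}
All these orbits are hyperbolic.
\end{lem}

\begin{proof}
Eliminating $x$ gives
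$$
\ddot v+k(v)\dot v+\Psi'(v)=0,\qquad k(v)=3v^2+a-\beta,\qquad\Psi'(v)=(b-a\beta)v+av^3 .
$$
The energy $E=\dot v^2/2+\Psi(v)$ satisfies $\dot E=-k\dot v^2$. In case (i), $k>0$ and $b-a\beta>0$. The origin is a hyperbolic sink, and it attracts everything by LaSalle's principle.

In case (ii), the origin is the only equilibrium and it is a hyperbolic source. Normalize $\Psi$ to vanish at the two zeros of $k$, so that $k\Psi>0$ elsewhere. Along a cycle, $\oint k\dot v^2\,dt=0$. So there is a time, say $0$, at which $k>0$, and hence $E(0)>0$. Since $\dot E+2kE=2k\Psi$, the function $E(t)\exp(2\int_0^tk)$ increases strictly over one period. Hence $\oint k\,dt>0$. As $-k$ is the divergence, every cycle is hyperbolic and attracting. All cycles surround the origin, so the Poincar\'e-Bendixson theorem shows that there is exactly one. It attracts every point but the origin.

In case (iii), put $s=\sqrt{\beta/3}$, so that $b/a<s^2$. The origin is a saddle. The two other equilibria have $v^2=\beta-b/a>s^2$ and are hyperbolic sinks. Let $m$ be the maximum of $|v|$ on the global attractor. There $|x|\le(b/a)m$, and $m^3-\beta m\le(b/a)m$. So $m<2s$ and $|x|<2s^3$. At $v=s$ we have $\dot v=2s^3-x>0$, and symmetrically at $v=-s$. Thus orbits in the attractor cross the lines $v=\pm s$ only outwards.

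A cycle or a homoclinic loop would therefore lie in one of the half-planes $\pm v\ge s$, or in the strip $|v|\le s$. In the half-planes the divergence is negative, which rules it out. In the strip, it would have to enclose an equilibrium other than the saddle, and there is none. By the Poincar\'e-Bendixson theorem, the attractor consists of the three equilibria and the two orbits going from the saddle to the sinks.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} L. Arnold, \emph{Random Dynamical Systems}, Springer, 1998.

\bibitem{CHS} E. Conway, D. Hoff and J. Smoller, Large time behavior of solutions of systems of nonlinear reaction-diffusion equations, \emph{SIAM J. Appl. Math.} 35 (1978), 1--16.

\bibitem{FV} O. Faugeras and R. Veltz, Bifurcation theory can predict behaviours of large assemblies of neurons, arXiv:2612.39891.

\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no. 910.

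\bibitem{Ha} J. K. Hale, Large diffusivity and asymptotic behavior in parabolic systems, \emph{J. Math. Anal. Appl.} 118 (1986), 455--466.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{HR} K. Hu and K. Ramanan, An H-theorem for a conditional McKean-Vlasov process related to interacting diffusions on regular trees, arXiv:2412.07710.

\bibitem{Hu} M. Hurley, Chain recurrence, semiflows, and gradients, \emph{J. Dynam. Differential Equations} 7 (1995), 437--456.

\bibitem{JKo} B. Jahnel and J. K\"oppl, Time-periodic behaviour in one- and two-dimensional interacting particle systems, arXiv:2402.12300.

\bibitem{JKu} B. Jahnel and C. K\"ulske, A class of nonergodic interacting particle systems with unique invariant measure, \emph{Ann. Appl. Probab.} 24 (2014), 2595--2643.

\bibitem{KT} A. S. Kechris and T. Tsankov, Amenable actions and almost invariant sets, \emph{Proc. Amer. Math. Soc.} 136 (2008), 687--697.

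\bibitem{Ke} H. Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{KS} M. Krupa and P. Szmolyan, Relaxation oscillation and canard explosion, \emph{J. Differential Equations} 174 (2001), 312--368.

\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu, Marginal dynamics of interacting diffusions on unimodular Galton-Watson trees, arXiv:2009.11667.

\bibitem{LS} N. Levinson and O. K. Smith, A general equation for relaxation oscillations, \emph{Duke Math. J.} 9 (1942), 382--403.

\bibitem{LP1} E. Lu\c con and C. Poquet, Emergence of oscillatory behaviors for excitable systems with noise and mean-field interaction: a slow-fast dynamics approach, \emph{Comm. Math. Phys.} 373 (2020), 907--969.

\bibitem{LP2} E. Lu\c con and C. Poquet, Periodicity induced by noise and interaction in the kinetic mean-field FitzHugh-Nagumo model, \emph{Ann. Appl. Probab.} 31 (2021), 561--593.

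\bibitem{LP3} E. Lu\c con and C. Poquet, Existence, stability and regularity of periodic solutions for nonlinear Fokker-Planck equations, arXiv:2107.02468.

\bibitem{LN} R. Lyons and F. Nazarov, Perfect matchings as IID factors on non-amenable groups, \emph{European J. Combin.} 32 (2011), 1115--1125.

\bibitem{MS} C. Maes and S. Shlosman, Rotating states in driven clock- and XY-models, \emph{J. Stat. Phys.} 144 (2011), 1238--1246.

\bibitem{MQT} S. Mischler, C. Qui\~ninao and J. Touboul, On a kinetic FitzHugh-Nagumo model of neuronal network, \emph{Comm. Math. Phys.} 342 (2016), 1001--1042.

\bibitem{ORS} R. I. Oliveira, G. H. Reis and L. M. Stolerman, Interacting diffusions on sparse graphs: hydrodynamics from local weak limits, \emph{Electron. J. Probab.} 25 (2020).

\bibitem{QT} C. Qui\~ninao and J. Touboul, Clamping and synchronization in the strongly coupled FitzHugh-Nagumo model, arXiv:1804.06758.

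\bibitem{Sch} M. Scheutzow, Periodic behavior of the stochastic Brusselator in the mean-field limit, \emph{Probab. Theory Related Fields} 72 (1986), 425--462.

\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part II}, World Scientific, 2001.

\bibitem{TPVE} J. Touboul, C. Piette, L. Venance and G. B. Ermentrout, Noise-induced synchronization and anti-resonance in excitable systems; implications for information processing in Parkinson's disease and deep brain stimulation, arXiv:1905.01342.

\end{thebibliography}

\end{document}
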